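# The Exact $F_1$ Complexity of the Charged Thermofield Double State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $F_1$ complexity of bosonic thermofield double states in the left-right basis has so far been estimated from above, using the straight line circuit. We carry out the minimization for the charged thermofield double of a free complex scalar. We give a four-step circuit and prove a lower bound over all Gaussian circuits. The two costs agree under an explicit condition. In a finite volume with the reference scale above the cutoff, this condition holds on every sufficiently fine lattice, at all times and all allowed chemical potentials. The vacuum-subtracted complexity is then $2^{-1/2}\log[\mathcal Z(\beta,\mu)/|\mathcal Z(\beta+2it,0)|]$ plus a closed-form term that vanishes at large reference scale. It follows that the straight line is not optimal, that the neutral complexity of formation is not proportional to the entropy, and that there is no third law of complexity even at $|\mu|=m$.

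## 1 Introduction

The complexity of a quantum state is the least cost of preparing it from a simple reference state. Nielsen's formulation [2] turns this into a shortest path problem, which was adapted to free fields in [3]. Thermofield double (TFD) states are the main test case, because their holographic counterparts are eternal black holes, whose complexity has been studied in detail [5, 6].

The cost function that has compared best with holography is the gate count $F_1$, in a basis that keeps the left and right systems separate. With this choice, Chapman et al. [4] found a complexity of formation proportional to the entropy. Chapman and Chen [1] treated the charged thermofield double (cTFD). They found that the complexity varies as $|t|$ at early times, and that a third law of complexity might hold at $|\mu|=m$. They left the effect of a condensate open.

All of these results evaluate $F_1$ on the straight line circuit, which minimizes a different cost, $F_2$. They are therefore upper bounds, and [1] explicitly assumes that the bound is nearly saturated. The same substitution is made for a related charged state in [7]; see also the review [8]. We know of no earlier determination of the true minimum.

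Here we determine it for the complex left-right basis of [1]. The result is

$$
\mathcal C_1(\mathrm{cTFD}(t))-\mathcal C_1(\mathrm{vac})=\frac1{\sqrt2}\log\frac{\mathcal Z(\beta,\mu)}{|\mathcal Z(\beta+2it,0)|}+\sqrt2\,\mathcal E(t),\tag{1.1}
$$

where $\mathcal Z$ is the grand partition function and $\mathcal E$ is an explicit sum over modes, of order $m_{\rm ref}^{-1/2}$ at large reference scale. Equation (1.1) is exact under condition (4.4) below. For all other parameters we prove two-sided bounds. Competing circuits may violate charge conservation and may couple different momenta.

The optimal circuit uses squeezing that is needed anyway to amplify a weak entangling gate. Such amplification is well known in quantum control [10, 11]. The closest precedent in the complexity literature is [9], where piecewise $F_1$ paths for coherent states use scaling to amplify a shift. Our first estimate, (A.2), is a singular value bound of the kind used for squeezing measures and Schatten costs [9, 12, 13]. The new ingredient is a sharp lower bound on the cost that remains after this estimate.

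Section 2 describes the gates and section 3 the state. Section 4 gives the theorem and applies it to the complexity of formation and the time dependence. We compare with holography in section 5 and conclude in section 6. The lower bound is proved in appendix A.

## 2 Charged Complexity from Gaussian Kernels

Consider complex oscillators $q_j=(x_j+iy_j)/\sqrt2$. Put $X_j=(x_j,y_j)$, with conjugate momenta $P_j$, and let

$$
\tau_0=\mathbb 1,\qquad \tau_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \tau_2=\sigma_x,\qquad \tau_3=\sigma_z .
$$

Up to signs, and with symmetric ordering, the orthonormal generators of the basis called $LR_{\mathbb C}$ in [1] are

$$
\frac{P_i^T\tau_aX_j}{\sqrt2};\qquad 
\frac{X_i^T\tau_aX_j}{\sqrt2},\ \frac{P_i^T\tau_aP_j}{\sqrt2}\quad(i<j);\qquad 
\frac{X_i^T\tau_aX_i}{2},\ \frac{P_i^T\tau_aP_i}{2}\quad(a\neq1).\tag{2.1}
$$

A circuit is the evolution over $\sigma\in[0,1]$ generated by

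$$
H(\sigma)=-P^TWX+\tfrac12X^TVX+\tfrac12P^TZP ,
$$

where $W,V,Z$ are real integrable matrix functions and $V,Z$ are symmetric. We regard all matrices as arrays of $2\times2$ blocks.

For a block $M=\sum_a m_a\tau_a$, define $|M|_1=\sum|m_a|$ and $|M|_2=(\sum|m_a|^2)^{1/2}$. For arrays define

$$
\|M\|=\sum_{i,j}|M_{ij}|_1,\qquad [V]=\sum_{i<j}|V_{ij}|_1+\frac1{\sqrt2}\sum_i|V_{ii}|_1 .
$$

Since $\tau_a\tau_b=\pm\tau_c$, the norms $|\cdot|_1$ and $\|\cdot\|$ are submultiplicative. For symmetric $V$,

$$
\tfrac12\|V\|\le[V]\le\tfrac1{\sqrt2}\|V\|.\tag{2.2}
$$

The $F_1$ cost is the sum of the absolute coefficients of the generators (2.1). Hence

$$
\mathcal C_1=\sqrt2\,\inf J,\qquad J=\int_0^1\big(\|W\|+[V]+[Z]\big)\,d\sigma ,\tag{2.3}
$$

with the infimum over all circuits that take the reference state to the target.

A Gaussian state has the form $\psi\propto\exp(-\frac12X^T\Omega X)$, where $\Omega=A+iB$ with $A,B$ real symmetric and $A>0$. As in the numerical work of [1], we set the gate scale equal to the reference scale $m_{\rm ref}$. The reference state is then $\Omega=\mathbb 1$. The Schrödinger equation gives

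$$
\Omega'=W^T\Omega+\Omega W+iV-i\Omega Z\Omega .\tag{2.4}
$$

With $\widetilde W=W+ZB$, its real and imaginary parts are

$$
A'=\widetilde W^TA+A\widetilde W,\qquad B'=\widetilde W^TB+B\widetilde W+V-AZA-BZB .\tag{2.5}
$$

## 3 The cTFD State of the Complex Scalar

On a finite lattice the field has finitely many momentum modes $k$, with frequencies $\omega_k\ge m>|\mu|$. Each mode contributes a left and a right oscillator, so $j=(k,L)$ or $(k,R)$. The cTFD is a product over modes [1], and we suppress $k$ when possible. With $t=t_L+t_R$, one factor is

$$
\exp\big(z_+a_L^\dagger\bar a_R^\dagger+z_-\bar a_L^\dagger a_R^\dagger\big)|0\rangle,\qquad z_\pm=e^{-(\beta/2+it)(\omega\pm\mu)} .
$$

Here $a=(\lambda q+ip^\dagger)/\sqrt{2\lambda}$, $\bar a^\dagger=(\lambda q-ip^\dagger)/\sqrt{2\lambda}$ and $\lambda=\omega/m_{\rm ref}$.

Write this state as $\exp(-q^\dagger\Omega q)$ with $q=(q_L,q_R)$. It is annihilated by $a_L-z_+\bar a_R^\dagger$ and $a_R-z_-\bar a_L^\dagger$. These conditions read $\lambda-\Omega=\left(\begin{smallmatrix}0&z_+\\z_-&0\end{smallmatrix}\right)(\lambda+\Omega)$, so

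$$
\Omega=\frac{\lambda}{1-z_+z_-}\begin{pmatrix}1+z_+z_-&-2z_+\\-2z_-&1+z_+z_-\end{pmatrix}.\tag{3.1}
$$

Decompose $\Omega=A+iB$ with $A,B$ Hermitian. Replacing each entry $u+iv$ of $A$ and $B$ by $u\tau_0+v\tau_1$ gives the real matrices of section 2. Accordingly we write $|u+iv|_1=|u|+|v|$.

The map $(X,P)\to(P,-X)$, applied to both sides of one mode, fixes the reference state and permutes the generators (2.1) up to signs. It inverts (3.1), which replaces $\lambda$ by $1/\lambda$ and flips the off-diagonal signs. The signs are restored by the symmetry $(X_R,P_R)\to-(X_R,P_R)$. We may therefore replace $\lambda$ in every mode by

$$
\Lambda=\min(\omega/m_{\rm ref},\,m_{\rm ref}/\omega).
$$

Introduce the abbreviations

$$
s=\sinh\tfrac{\beta\omega}2,\quad c=\cosh\tfrac{\beta\omega}2,\quad s_\mu=\sinh\tfrac{\beta\mu}2,\quad c_\mu=\cosh\tfrac{\beta\mu}2,\quad \Upsilon=s^2+\sin^2\omega t .
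$$

Then (3.1) gives

$$
\begin{aligned}
A_{LL}=A_{RR}&=\frac{\Lambda sc}{\Upsilon}\equiv\rho^2, &
A_{LR}&=-\frac{\Lambda}{\Upsilon}e^{-i\mu t}\,(c_\mu s\cos\omega t+is_\mu c\sin\omega t),\\
B_{LL}=B_{RR}&=-\frac{\Lambda\sin2\omega t}{2\Upsilon}, &
B_{LR}&=-\frac{i\Lambda}{\Upsilon}e^{-i\mu t}\,(s_\mu s\cos\omega t+ic_\mu c\sin\omega t).
\end{aligned}\tag{3.2}
$$

The $2\times2$ determinant is $\det A_k=\Lambda^2(s^2-s_\mu^2)/\Upsilon$.

For any Gaussian state let $\ell=-\frac14\log\det A$, using the full real matrix. For the cTFD, $\ell=-\frac12\sum_k\log\det A_k$, that is,

$$
\ell=\sum_k|\log\lambda_k|+\tfrac12\Phi,\qquad 
\Phi(t)=\sum_k\log\frac{s^2+\sin^2\omega t}{s^2-s_\mu^2}=\log\frac{\mathcal Z(\beta,\mu)}{|\mathcal Z(\beta+2it,0)|},\tag{3.3}
$$

where $\mathcal Z(\beta,\mu)=\prod_{k,\pm}(1-e^{-\beta(\omega_k\pm\mu)})^{-1}$. For a neutral oscillator, the same logarithm occurs in the small-$\lambda$ expansion of the $F_2$ complexity in [4].

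## 4 Complexity of the cTFD State

### 4.1 The Optimal Circuit

For each mode put $h=\sqrt{\det A_k}/\rho\le\rho$ and $y=A_{RL}/\rho$. Apply the following steps in order.

1. Use $W_{LL}$ to scale the left oscillator by $h$.
2. Apply the shear $W_{RL}$ with total amplitude $y$.
3. Use $W_{RR}$ to scale the right oscillator by $\rho$.
4. Apply $V$ with total amplitude $B$.

By (2.5), the first three steps produce the kernel $U^\dagger U$ with $U=\left(\begin{smallmatrix}h&0\\y&\rho\end{smallmatrix}\right)$, and this equals $A$. The fourth step adds $iB$.

The contribution to $J$ is $|\log h|+|\log\rho|+g+b$, where $g=|A_{LR}|_1/\rho$ and $b=[B]$. Explicitly,

$$
\begin{aligned}
g&=\sqrt{\frac{\Lambda}{sc\,\Upsilon}}\;\big|e^{-i\mu t}(c_\mu s\cos\omega t+is_\mu c\sin\omega t)\big|_1,\\
b&=\frac\Lambda\Upsilon\left(\frac{|\sin2\omega t|}{\sqrt2}+\big|e^{-i\mu t}(s_\mu s\cos\omega t+ic_\mu c\sin\omega t)\big|_1\right).
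\end{aligned}\tag{4.1}
$$

Define

$$
\mathcal E=\sum_k(g_k+b_k),\qquad \rho_*=\max_k\rho_k,\qquad \Delta\mathcal C_1=\mathcal C_1(\mathrm{cTFD}(t))-\mathcal C_1(\mathrm{vac}),\tag{4.2}
$$

and write $x_+=\max(x,0)$.

**Theorem.** *Take any finite set of modes, any $\beta,m_{\rm ref}>0$, any real $t$ and any $|\mu|<\min_k\omega_k$. Then $\mathcal C_1(\mathrm{vac})=\sqrt2\sum_k|\log\lambda_k|$, and*

$$
\min\Big\{\mathcal E,\frac{(1-\rho_*)_+}{100}\Big\}\;\le\;\frac{\Delta\mathcal C_1}{\sqrt2}-\frac\Phi2\;\le\;\mathcal E+4\sum_k(\log\rho_k)_+ .\tag{4.3}
$$

*In particular, if*

$$
\mathcal E\le\frac{1-\rho_*}{100},\tag{4.4}
$$

*then the four-step circuit is optimal among all Gaussian circuits and (1.1) holds exactly.*

*Proof.* Since $h\le\rho$, we have $|\log h|+|\log\rho|\le-\frac12\log\det A_k+4(\log\rho)_+$. The four-step circuit therefore has $J\le\ell+\mathcal E+4\sum_k(\log\rho_k)_+$. Appendix A shows that every circuit preparing the cTFD has $J\ge\ell+\min\{\mathcal E,(1-\rho_*)_+/100\}$. It also shows that $J\ge\ell$ for any target, and for the vacuum the scaling gates attain this bound. Subtracting the vacuum value and using (3.3) gives (4.3). ∎

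At $\mu=0$ our circuit uses only $\tau_0$. Conversely, any circuit for real oscillators, applied to both $x$ and $y$, gives a complex circuit with the same $J$. Under (4.4), the complexity of the real oscillator TFD in the left-right basis of [4] is therefore our result divided by $\sqrt2$.

### 4.2 Range of Validity

Let $T=1/\beta$, $\bar\rho^2=\Lambda c/s$ and $\gamma=c_\mu/c$. Both complex numbers in (4.1) have modulus at most $c_\mu\sqrt\Upsilon$. Also $\Upsilon\ge s^2$ and $\Upsilon\ge sc\,|\sin2\omega t|$. Hence, for all $t$ and all $|\mu|<m$,

$$
\rho\le\bar\rho,\qquad g+b\le\Big(\sqrt2\,\bar\rho+\tfrac3{\sqrt2}\bar\rho^2\Big)\gamma,\qquad 
\bar\rho^2\le\frac{\omega+2T}{m_{\rm ref}},\qquad \gamma\le2e^{-\beta(\omega-m)/2}.\tag{4.5}
$$

These bounds have three consequences.

* **Continuum limit.** Fix the volume, $T$ and $m$, and refine the lattice with $m_{\rm ref}\ge2\max_k\omega_k$. Lattice frequencies obey $\omega_k\ge2|k|/\pi$, so $\mathcal E=O(m_{\rm ref}^{-1/2})$, while $\rho_*^2\le\frac12+2T/m_{\rm ref}$. Thus (1.1) is exact on all sufficiently fine lattices, simultaneously for all $t$ and $|\mu|<m$.

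* **Mode-by-mode complexity.** In [1] circuits act on each mode separately. For that definition we apply the theorem to one mode at a time. With $m_{\rm ref}\ge2\max_k\omega_k$ and $m_{\rm ref}\gg T,m$, every mode satisfies (4.4), so (1.1) is exact at any volume.

* **Infinite volume.** The logarithms on the right of (4.3) are nonzero only for $\omega>m_{\rm ref}-2T$, and there they are $O(e^{-\beta\omega})$. Whether or not circuits may mix modes,
$$
\Delta\mathcal C_1=\Phi/\sqrt2+O\big(\mathrm{vol}\;m_{\rm ref}^{-1/2}\big),\qquad m_{\rm ref}\to\infty .\tag{4.6}
$$

### 4.3 Complexity of Formation

At $t=0$, equation (1.1) becomes

$$
\Delta\mathcal C_1(0)=\frac1{\sqrt2}\log\frac{\mathcal Z(\beta,\mu)}{\mathcal Z(\beta,0)}+\sqrt2\sum_k\left(\frac{\sqrt\Lambda\,c_\mu}{\sqrt{sc}}+\frac{\Lambda|s_\mu|}{s}\right).\tag{4.7}
$$

The first term is $\beta\,\mathrm{vol}\,[p(T,\mu)-p(T,0)]/\sqrt2$, where $p$ is the pressure. At large reference scale, the complexity of formation is thus due entirely to the charge.

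#### 4.3.1 Vanishing Chemical Potential

For $\mu=0$ we get $\Delta\mathcal C_1(0)=2\sum_k\sqrt{\Lambda_k/\sinh\beta\omega_k}$. Take infinite volume, $m\to0$ and $m_{\rm ref}\gg T$, and let $S$ be the entropy of one side. The mode-by-mode complexity then obeys

$$
\frac{\Delta\mathcal C_1(0)}{S}\sim\sqrt{\frac T{m_{\rm ref}}}\;\frac{1}{d\,(d-2)!\,\zeta(d)}\int_0^\infty\frac{u^{d-3/2}\,du}{\sqrt{\sinh u}}\tag{4.8}
$$

in $d$ spacetime dimensions. Mixing modes can only lower this value. The straight line gives the constant $(2^d-1)/(\sqrt2\,d)$ [1, 4], so it overestimates the complexity of formation by an unbounded factor.

#### 4.3.2 Low Temperature Limit

Fix $0<|\mu|<m$ and any $m_{\rm ref}\ne m$, and consider the mode-by-mode complexity at infinite volume. As $T\to0$, all modes in a fixed neighbourhood of $k=0$ satisfy (4.4). By (4.3) and (4.5), the other modes give an exponentially smaller contribution, as does $\Phi(0)$. Laplace's method applied to (4.7) gives

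$$
\Delta\mathcal C_1(0)\sim\sqrt2\,\mathrm{vol}\Big(\frac{mT}{\pi}\Big)^{\frac{d-1}2}e^{-\beta(m-|\mu|)/2}\,\big(\sqrt{\Lambda_0}+\Lambda_0\big),\tag{4.9}
$$

where $\Lambda_0$ is the value of $\Lambda$ at $k=0$. The result of [1] has $1+2\Lambda_0\log(1/\Lambda_0)/(1-\Lambda_0^2)$ in place of the last factor. This is strictly larger for every $m_{\rm ref}\ne m$.

#### 4.3.3 Critical Chemical Potential

Here we need only (4.3), so $m_{\rm ref}$ is arbitrary and modes may mix. At infinite volume and $|\mu|\to m$, we have $s_\mu^2/s^2=e^{-\beta(\omega-m)}(1+o(1))$ as $T\to0$, and the ratio never exceeds $e^{-\beta(\omega-m)}$. Hence

$$
\Phi(0)\sim\mathrm{vol}\;\zeta\big(\tfrac{d+1}2\big)\Big(\frac{mT}{2\pi}\Big)^{\frac{d-1}2}.
$$

By (4.5) and $\bar\rho^2\le\coth(\beta\omega/2)$, the right side of (4.3) is at most of the same order. Therefore

$$
\Delta\mathcal C_1(0)/\mathrm{vol}=\Theta\big((mT)^{(d-1)/2}\big)\to0\qquad(|\mu|=m,\ T\to0).\tag{4.10}
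$$

This excludes a third law in the one case left open in [1]. The complexity of formation diverges only when it is measured in units such as $\mathrm{vol}\,T^{d-1}$.

The bounds also account for the condensate. On a fixed lattice, the only term that is unbounded as $|\mu|\to m$ is the zero mode contribution to $\Phi$. It adds $2^{-1/2}\log(1+n_0)+O(1)$ to the complexity, where $n_0=(e^{\beta(m-|\mu|)}-1)^{-1}$. A condensate of finite density therefore costs only $2^{-1/2}\log\mathrm{vol}+O(1)$, which justifies neglecting it in [1].

### 4.4 Time Dependence

By (3.3),

$$
\Phi(t)-\Phi(0)=\sum_k\log\Big(1+\frac{\sin^2\omega t}{s^2}\Big)=-\frac12\log\frac{|\mathcal Z(\beta+2it,0)|^2}{\mathcal Z(\beta,0)^2}.
$$

At large reference scale, the change in complexity is thus fixed by the neutral spectral form factor. It is independent of $\mu$ and never negative. Expanding in $t$,

$$
\lim_{m_{\rm ref}\to\infty}\big[\mathcal C_1(t)-\mathcal C_1(0)\big]=\sqrt2\,\mathrm{Var}(E)\,t^2+O(t^4),\tag{4.11}
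$$

where $\mathrm{Var}(E)=\sum_k\omega^2/(2s^2)$ is the energy variance of one side at $\mu=0$.

At finite $m_{\rm ref}$ a kink remains. From (4.1),

$$
\mathcal E(t)-\mathcal E(0)=|t|\sum_k\left[\sqrt{\frac{\Lambda}{s^3c}}\,|\omega s_\mu c-\mu c_\mu s|+\frac\Lambda{s^2}\big(\sqrt2\,\omega+\omega c_\mu c-\mu s_\mu s\big)\right]+O(t^2).
$$

The slope is $O(m_{\rm ref}^{-1/2})$, and $O(m_{\rm ref}^{-1})$ when $\mu=0$.

For late times, use $\log\mathcal Z(\beta+2it,0)=2\sum_{n\ge1}n^{-1}\sum_ke^{-n(\beta+2it)\omega_k}$. At infinite volume each term tends to zero by the Riemann–Lebesgue lemma, and the series is dominated by its value at $t=0$. The leading term of (4.6) therefore saturates at $\beta p\,\mathrm{vol}/\sqrt2$.

For $m=\mu=0$ we have $\log\mathcal Z=S/d\propto\beta^{1-d}$, and the whole curve is elementary:

$$
\lim_{m_{\rm ref}\to\infty}\frac{\Delta\mathcal C_1(t)}S=\frac{1-\mathrm{Re}\,(1+2it/\beta)^{1-d}}{\sqrt2\,d}.\tag{4.12}
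$$

## 5 Comparison with Holographic Results

For planar neutral black holes in $d>2$, the complexity of formation is proportional to $S$ [5]. For charged black holes it diverges at extremality, and the complexity grows quadratically at early times and linearly at late times; see [6] and the summary in [1].

Optimizing the circuit improves the agreement at early times. It was asked in [1] whether another gate set could turn the $|t|$ behaviour into $t^2$. Equation (4.11) shows that the original gates already do so, once the circuit is optimal and the reference scale is large.

It worsens the agreement for the complexity of formation. By (4.8), proportionality to the entropy is a property of the straight line circuit and fails for the $F_1$ minimum. This matters because that proportionality was a principal reason for preferring the left-right basis. The extremal divergence and the late linear growth are also absent.

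## 6 Summary and Outlook

We have found the exact $F_1$ complexity of the cTFD, and an optimal circuit, under condition (4.4). This covers the continuum limit with an ultraviolet reference scale.

Outside (4.4) we have only the bounds (4.3), and we have not optimized the constant $1/100$. In particular, we do not know whether mixing modes can lower the correction $\mathcal E$ when the volume is taken to infinity at fixed $m_{\rm ref}$. We have not treated the frequency-dependent particle–antiparticle basis of [1], or unequal gate and reference scales.

## A Proof of the Lower Bound

Call a matrix a *damping* if it equals $\mathrm{diag}(r_j\tau_0)$ with $0\le r_j\le1$. If $D$ is a damping, multiplication by $D+O$ increases $\|\cdot\|$ by a factor of at most $1+\|O\|$. With (2.2) this gives, for symmetric $V$,

$$
\big[(D+O)^TV(D+O)\big]\le[DVD]+\sqrt2\,\big(2\|O\|+\|O\|^2\big)[V].\tag{A.1}
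$$

### A.1 A Volume Bound

The phase space generator of a circuit is $K=\left(\begin{smallmatrix}-W&Z\\-V&W^T\end{smallmatrix}\right)$. Let $\mathcal R(\sigma)$ consist of the position rows of the symplectic propagator from $\sigma$ to $1$, so that $\mathcal R'=-\mathcal RK$.

Apply only the part $[\sigma,1]$ of the circuit to the reference state. The resulting state has $A^{-1}=\mathcal R\mathcal R^T$, and its value of $\ell$ is $\ell_\sigma=\frac14\log\det\mathcal R\mathcal R^T$. Let $\Pi=\mathcal R^T(\mathcal R\mathcal R^T)^{-1}\mathcal R$, an orthogonal projector. Since $\operatorname{tr}K=0$,

$$
|\ell_\sigma'|=\tfrac12\big|\operatorname{tr}(\Pi-\tfrac12)K\big|\le\tfrac14\|K\|_{\rm tr}\le\tfrac12\big(2\|W\|+\|V\|+\|Z\|\big)\le\|W\|+[V]+[Z].
$$

We used that each $\tau_a$ has trace norm $2$. Integrating,

$$
\ell\le\ell_\sigma+J_{[0,\sigma]},\tag{A.2}
$$

where $J_{[0,\sigma]}$ is the cost spent before $\sigma$. Taking $\sigma=1$ gives $J\ge\ell$ for every target. This proves the required bound when $\rho_*\ge1$.

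From now on let $\kappa=1-\rho_*>0$. It suffices to show that every circuit preparing the cTFD with $J\le\ell+\kappa/100$ satisfies $J\ge\ell+\mathcal E$.

### A.2 Nearly Optimal Circuits

Write $W=-\Gamma+W^\circ$, where $\Gamma=\mathrm{diag}(\Gamma_j\tau_0)$ and $\Gamma_j\ge0$ is the negative part of the $\tau_0$ coefficient of $W_{jj}$. Then

$$
J=J_0+a,\qquad J_0=\int\|\Gamma\|,\qquad a=\int\big(\|W^\circ\|+[V]+[Z]\big).
$$

Let $a_V=\int[V]$ and $a_Z=\int[Z]$. Let $D(\sigma,\sigma')=\exp(-\int_\sigma^{\sigma'}\Gamma)$, which is a damping.

First consider any circuit with $a\le0.0105$, whatever its target. Put $\eta=\|\Omega-D(0,\sigma)^2\|$, allowing complex coefficients in the norm. In (2.4) the terms containing $\Gamma$ only damp the entries of this difference. Therefore

$$
\eta'\le2\|W^\circ\|(1+\eta)+\|V\|+\|Z\|(1+\eta)^2\le2\big(\|W^\circ\|+[V]+[Z]\big)(1+\eta)^2 .
$$

It follows that $\eta\le2a/(1-2a)$, so throughout the circuit

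$$
\|A-D(0,\sigma)^2\|\le2.05a,\qquad\|B\|\le2.05a,\qquad\|ZB\|\le4.1a\,[Z].\tag{A.3}
$$

By (2.5), the derivative of $-\frac14\log\det A$ is $-\frac12\operatorname{tr}\widetilde W$. This is at most $\|\Gamma\|+\|ZB\|$, because $\operatorname{tr}W^\circ\ge0$. Hence

$$
\ell\le J_0+4.1\,a\,a_Z.\tag{A.4}
$$

Now return to a circuit with $J\le\ell+\kappa/100$, and set $a_0=0.0105\kappa$. Suppose that $a\ge a_0$. Choose $\sigma$ so that the part $[\sigma,1]$ contributes exactly $a_0$ to $a$. Applying (A.4) to that part and then using (A.2), we get

$$
J-\ell\ge a_0(1-4.1a_0)>\kappa/100,
$$

a contradiction. Thus $a<0.0105\kappa$, and (A.3) and (A.4) hold for the entire circuit.

### A.3 Efficient Gates

Put $N=W^\circ+ZB$, so that $\widetilde W=-\Gamma+N$ and $\int\|N\|\le a$. Let $U(\sigma)$ be the ordered exponential of $\widetilde W$ from $\sigma$ to $1$, with later factors on the right. Its Dyson series is

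$$
U(\sigma)=D(\sigma,1)+\int_\sigma^1D(\sigma,\sigma_1)N(\sigma_1)D(\sigma_1,1)\,d\sigma_1+\cdots,
$$

and so

$$
\|U(\sigma)-D(\sigma,1)\|\le e^a-1\le1.01a.\tag{A.5}
$$

With $U=U(0)$, the solution of (2.5) is

$$
A(1)=U^TU,\qquad B(1)=\int_0^1U(\sigma)^T\,(V-AZA-BZB)\,U(\sigma)\,d\sigma.\tag{A.6}
$$

If $j$ belongs to mode $k$, the first identity gives $\sum_i|U_{ij}|_2^2=\rho_k^2$. In particular,

$$
|U_{ij}|_2\le\rho_k.\tag{A.7}
$$

Let $d_j(\sigma)$ and $e_j(\sigma)$ be the diagonal coefficients of $D(0,\sigma)$ and $D(\sigma,1)$. Their product $f_j=d_je_j$ does not depend on $\sigma$. Set $\theta=1-\kappa/4$, which exceeds $1/\sqrt2$. By (A.5) and (A.7),

$$
f_j\le\rho_*+1.01a<\theta^2.\tag{A.8}
$$

Call $W_{ij}(\sigma)$ *efficient* if $i$ and $j$ are the two sides of one mode and $d_i(\sigma)e_j(\sigma)>\theta$.

Within a mode, all efficient gates have the same direction. Indeed, suppose that $W_{ij}(\sigma_1)$ and $W_{ji}(\sigma_2)$ were both efficient, with $\sigma_1\le\sigma_2$. Since $d_j$ is nonincreasing, we would have $\theta^2<e_j(\sigma_1)d_j(\sigma_2)\le f_j$, contradicting (A.8).

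Let $N_e$ be the efficient part of $W^\circ$, and let $a_e$ be its cost. Let $w_W$ be the cost of the rest of $W^\circ$, and put $w=w_W+a_Z$. Then

$$
J=J_0+a_e+a_V+w,\qquad\int\|N-N_e\|\le w.\tag{A.9}
$$

Because efficient gates have a single direction in each mode, $N_e(\sigma_1)DN_e(\sigma_2)=0$ for every damping $D$. Every nonzero Dyson term of order at least two therefore contains a factor $N-N_e$. At order $n$, the terms containing such a factor have total norm at most $wa^{n-1}/(n-1)!$. Summing over $n$ gives two expansions:

$$
U_{ij}=f_j\delta_{ij}\tau_0+\int_0^1d_iN_{ij}e_j\,d\sigma+\widehat U_{ij},\qquad\|\widehat U\|\le1.01\,aw,\tag{A.10}
$$

$$
\|U(\sigma)-U_e(\sigma)\|\le1.02\,w,\qquad U_e(\sigma)=D(\sigma,1)+O_e(\sigma).\tag{A.11}
$$

Here $O_e$ is the first order term in $N_e$, and $\|O_e\|\le a$.

### A.4 The Real Part of the Kernel

Let $\mathrm{pr}$ project a block onto the span of $\tau_0$ and $\tau_1$. For real blocks $M$ and $M'$,

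$$
|\mathrm{pr}(M^TM')|_1\le\min\big\{|M|_1|M'|_1,\ \sqrt2\,|M|_2|M'|_2\big\}.\tag{A.12}
$$

The second bound follows from Bessel's inequality. The two coefficients are the inner products of $M'$ with $M$ and $M\tau_1$, which are orthogonal and have equal length.

Fix a mode $k$ with sides $L,R$. By (A.6), $A_{LR}=\sum_i\mathrm{pr}(U_{iL}^TU_{iR})$. We bound the contribution of each $i$ to $g_k=|A_{LR}|_1/\rho_k$.

If $i$ belongs to another mode, (A.7) and (A.12) bound the contribution by

$$
\sqrt2\min\big(|U_{iL}|_1,|U_{iR}|_1\big)\le\theta\big(|U_{iL}|_1+|U_{iR}|_1\big).
$$

For $i=L$, write $U_{LL}=u\tau_0+\nu$ with $\nu$ traceless. Then $|u|\le\rho_k$. By (A.10),

$$
U_{LL}=f_L(\tau_0+n_L)+\widehat U_{LL},\qquad n_L=\int N_{LL},\qquad|n_L|_1\le a.
$$

Comparing $\tau_0$ coefficients gives $f_L(1-a)\le\rho_k+|\widehat U_{LL}|_1$. Hence

$$
|\nu|_1\le f_L|n_L|_1+|\widehat U_{LL}|_1\le\frac{\rho_k|n_L|_1+|\widehat U_{LL}|_1}{1-a}.
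$$

By (A.5), (A.7) and (A.12), $|\mathrm{pr}(\nu^TU_{LR})|_1\le|\nu|_1\min(1.01a,\sqrt2\rho_k)$. Use the first entry of the minimum for the $n_L$ term and the second for the $\widehat U_{LL}$ term. The contribution of $i=L$ is then at most

$$
|U_{LR}|_1+\theta\,|n_L|_1+1.43\,|\widehat U_{LL}|_1 .
$$

The case $i=R$ is symmetric.

Now sum over modes and insert (A.10). Each block of $U$ occurs once. Efficient gates have weight at most $1$, and every other block of $W^\circ$ has weight at most $\theta$. Therefore

$$
\sum_kg_k\le a_e+\theta w_W+\int\|ZB\|+1.43\|\widehat U\|\le a_e+\theta w_W+5.6\,aw.\tag{A.13}
$$

### A.5 The Imaginary Part of the Kernel

We have $\sum_kb_k=[B(1)]$, so we bound the terms of the integral in (A.6).

We first claim that $[U_e^TVU_e]\le[V]$. By the triangle inequality, we may assume that $V$ has only the blocks $V_{ij}$ and $V_{ji}$, possibly with $i=j$. Then only rows $i$ and $j$ of $U_e$ matter.

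If both these rows of $O_e(\sigma)$ vanish, the claim is immediate. Otherwise, say row $i$ is nonzero. An efficient gate $W_{ii'}$ then acts after $\sigma$, so $d_i(\sigma)>\theta$. By (A.8), $e_i(\sigma)<\theta$. Inequality (A.1) now gives $[U_e^TVU_e]\le(\theta+3a)[V]\le[V]$, which proves the claim.

Replacing $U_e$ by $U(\sigma)$ and using (2.2), (A.5) and (A.11), we obtain

$$
[U(\sigma)^TVU(\sigma)]\le\big(1+2\sqrt2\,(1.02w)(1+1.01a)\big)[V]\le(1+3w)[V].
$$

For the $Z$ terms, (A.3) and (A.5) give

$$
AU(\sigma)=D(0,\sigma)^2D(\sigma,1)+O,\qquad\|O\|\le3.1a,\qquad\|BU(\sigma)\|\le2.1a .
$$

The damping here has entries $d_j^2e_j\le f_j<\theta$. By (A.1) and (2.2),

$$
\big[U(\sigma)^T(AZA+BZB)U(\sigma)\big]\le\Big(\theta+\sqrt2\big(6.2a+(3.1a)^2+(2.1a)^2\big)\Big)[Z]\le(\theta+9a)[Z].
$$

Integrating these two estimates, with $a_V\le a$ and $a_Z\le w$, gives

$$
\sum_kb_k\le a_V+\theta a_Z+12\,aw.\tag{A.14}
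$$

### A.6 Conclusion

Add (A.4), (A.13) and (A.14), and use (A.9):

$$
\ell+\mathcal E\le J_0+a_e+a_V+\theta w+21.7\,aw=J-\Big(\frac\kappa4-21.7a\Big)w .
$$

Since $a<0.0105\kappa$, the last bracket exceeds $\kappa/50$. Hence $J\ge\ell+\mathcal E$, as required. ∎
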